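\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}\def\cS{{\mathcal S}}
\def\cN{{\mathcal N}}\def\cV{{\mathcal V}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\mO{{\mathcal O}}
\def\bk{{\mathbf k}}\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\<{{\langle}}\def\>{{\rangle}}
\def\ua{{\uparrow}}\def\da{{\downarrow}}
\def\G{{\Gamma}}\def\s{{\sigma}}\def\eps{{\varepsilon}}
\def\opsi{{\overline\psi}}
\def\Ext{{\textstyle\bigwedge}}
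\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\artanh}{artanh}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title{\large\bf THE RADIUS OF CONVERGENCE OF THE PERTURBATION\\ \smallskip SERIES FOR MANY ELECTRONS AT LOW TEMPERATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The four point correlation functions of the Hubbard model on a periodic lattice of dimension $d\ge1$ are expanded in the coupling constant at fixed chemical potential. We determine the low temperature asymptotics of the radius of convergence on large lattices, including the constant, for every chemical potential other than the bottom of the band. Inside the band the radius is asymptotic to $\pi/(\rho\beta)$, where $\rho$ is the free density per spin, whatever the shape of the Fermi surface. Below the band it tends to an explicit two-body threshold, and above the band it tends to the gap. Volume-independent bounds on the truncation error hold on asymptotically the whole disc of convergence. Inside the band we also show that the rescaled zeros of the partition function converge to a family of parallel lines.
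\end{abstract}

\tableofcontents

\section{Introduction}
On a finite lattice the thermal average $\Tr(e^{-\beta H}\mO)/\Tr e^{-\beta H}$ for the Hubbard Hamiltonian $H=H_0+UV$ is a quotient of two entire functions of the coupling constant $U$. Perturbation theory studies its Taylor series $\sum_na_nU^n$ at fixed chemical potential $\mu$. On a large lattice this series is useful only as far as the zeros of the denominator stay away from the origin. In this paper we determine how far that is at low temperature, for four point observables $\mO$.

Kashima proved in \cite[Theorem 4.10]{K1} that the series converges, with an explicit error bound, for $|U|\le1/(27D)$, where $D$ is the $L^1$-norm of the free covariance. In two dimensions this gave a volume-independent radius of order $\beta^{-3}$. The proof combines the tree expansion of Salmhofer and Wieczerkowski \cite{SW} with the determinant bound of Pedra and Salmhofer \cite{PS}. The method was carried over to more general interactions in \cite{K2}, and related expansions underlie the recent algorithms in \cite{Ch,HZL}. When $H_0$ has a gap it gives a radius independent of $\beta$ (\cite{PS,DS}). For a metal its reach is limited by the growth of the $L^1$-norm: even for a curved Fermi surface the single scale estimate in \cite{PS} is of order $\beta^{(d+1)/2}$. See \cite{Lo} for refinements of the tree bounds. To our knowledge the actual radius has not been identified.

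Our goal is to
\begin{enumerate}[(1)]
\item\label{goal1} find an explicit $R_*=R_*(\beta)$ such that, for any $\delta\in(0,1)$, the series converges for $|U|<r:=(1-\delta)R_*$ on all large lattices at low temperature, with
$$\Big|\frac{\Tr(e^{-\beta H}\mO)}{\Tr e^{-\beta H}}-\sum_{n=0}^ma_nU^n\Big|\le\delta\,\frac{(|U|/r)^{m+1}}{1-|U|/r},$$
and to
\item\label{goal2} show that the radius cannot be raised above $(1+\delta)R_*$.
\end{enumerate}
Both are achieved in Theorem \ref{thm_main}. Let $\eps(\bk)$ be the dispersion relation, $[\eps_-,\eps_+]$ its range, and $\rho$ the fraction of the Brillouin zone on which $\eps(\bk)<\mu$. The answer is
\begin{equation}\label{eq_Rstar}
R_*:=\begin{cases}
\displaystyle\Big(\int_{[-\pi,\pi]^d}\frac{d\bk}{(2\pi)^d}\,\frac1{2(\eps(\bk)-\mu)}\Big)^{-1}&\text{if }\mu<\eps_-,\\[3mm]
\displaystyle\frac{\pi}{\rho\beta}&\text{if }\eps_-<\mu\le\eps_+,\\[3mm]
\mu-\eps_+&\text{if }\mu>\eps_+.
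\end{cases}
\end{equation}
The dimension is arbitrary, and nesting and van Hove singularities are allowed. We do not determine the asymptotics at the single value $\mu=\eps_-$.

The middle line of \eqref{eq_Rstar} has a simple origin. To first order the interaction replaces $\mu$ by $\mu-\rho U$. The free partition function vanishes when the chemical potential has its real part in the one-particle spectrum and its imaginary part equal to $\pm\pi/\beta$. The effect of this Hartree shift on convergence is familiar in diagrammatic Monte Carlo computations (\cite{PG,WF}). For goal \eqref{goal1} we must prove that the rest of the interaction is negligible even when $\beta|U|$ is not small. We integrate the modes away from the Fermi surface by the tree expansion and absorb the Hartree term into the remaining covariance.

The key step is a non-vanishing criterion for the remaining Grassmann integral which uses operator norms in place of $L^1$-norms. It is obtained from the Schwinger--Dyson equations. The use of integration by parts for fermionic bounds follows Feldman, Kn\"orrer and Trubowitz \cite{FKT}, and Grassmann variables are treated as bounded Fock space operators in \cite{ABDG}. The smallness needed to apply the criterion comes from the partition theorem of Marcus, Spielman and Srivastava \cite{MSS}. For goal \eqref{goal2} we follow the zeros in the fugacity, whose logarithms are the virtual energies studied perturbatively by Shastry and Sedik (\cite{Sh,SS}). Harnack's inequality forces one of these zeros to cross the physical fugacity. Outside the band we use a polymer expansion and a stability inequality based on spin reflection positivity (\cite{Li,St}).

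Renormalization group methods control the two dimensional Hubbard model for $|U|$ of order $(\log\beta)^{-2}$ at half filling (\cite{R,AMR}) and of order $(\log\beta)^{-1}$ at low filling (\cite{BGM}). Those expansions adjust the chemical potential or the reference dispersion relation as $U$ varies. Our upper bound shows that no logarithmic radius is possible for the finite volume series of \cite{K1} inside the band.

Section \ref{sec_model} defines the model. Section \ref{sec_grassmann} proves the criterion for Grassmann integrals. In Section \ref{sec_upper} we obtain zero-free regions and bound the correlation function in them. In Section \ref{sec_zeros} we locate zeros and conclude with the main theorem. The stability inequality is proved in Appendix \ref{app}.

\section{The perturbation theory}\label{sec_model}
This section fixes the model and reduces the problem to locating zeros.

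\subsection{The Hubbard model}
Let $\G:=\Z^d/(L\Z)^d$ and $\G^*:=(2\pi\Z/L)^d/(2\pi\Z)^d$. For $t,t',\mu\in\R$ put
$$\eps(\bk):=-2t\sum_{j=1}^d\cos k_j-4t'\sum_{1\le j<l\le d}\cos k_j\cos k_l,\qquad E_\bk:=\eps(\bk)-\mu.$$
Our only assumption is that $\eps$ is not constant. Its minimum and maximum on $\R^d$ are $\eps_-$ and $\eps_+$. Let $\psi_{\bx\s}$ $(\bx\in\G,\ \s\in\{\ua,\da\})$ be the annihilation operators on the Fermionic Fock space, $n_{\bx\s}:=\psi_{\bx\s}^*\psi_{\bx\s}$ and $\hat\psi_{\bk\s}:=L^{-d/2}\sum_\bx e^{-i\bk\cdot\bx}\psi_{\bx\s}$. The Hamiltonian of \cite{K1} is $H:=H_0+UV$, where
$$H_0:=\sum_{\bk\in\G^*}\sum_\s E_\bk\hat\psi_{\bk\s}^*\hat\psi_{\bk\s},\qquad V:=\sum_{\bx\in\G}n_{\bx\ua}n_{\bx\da}.$$
The number operator is $\cN:=\sum_{\bx,\s}n_{\bx\s}$. The letter $c$ stands for constants $\ge1$ which may change from line to line. Unless otherwise stated they depend only on $d,t,t'$.

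\subsection{The correlation function}
For $\bx_1,\bx_2,\by_1,\by_2\in\G$ and $U\in\C$ set
\begin{gather*}
\mO:=\psi_{\bx_1\ua}^*\psi_{\bx_2\da}^*\psi_{\by_2\da}\psi_{\by_1\ua}+\psi_{\by_1\ua}^*\psi_{\by_2\da}^*\psi_{\bx_2\da}\psi_{\bx_1\ua},\\
Z(U):=\Tr e^{-\beta H},\qquad G(U):=\Tr(e^{-\beta H}\mO)/Z(U).
\end{gather*}
Let $\sum_{n\ge0}a_nU^n$ be the Taylor series of $G$ at $0$. We denote by $R(\beta,L)$ the minimum of its radius of convergence over the four sites.

\begin{lemma}\label{lem_radius}
$R(\beta,L)$ is the distance from $0$ to the set of zeros of $Z$.
\end{lemma}
\begin{proof}
$G$ is holomorphic where $Z\ne0$. If the four sites coincide, translation invariance gives $G=-2Z'/(\beta L^dZ)$, which has a pole at every zero of $Z$.
\end{proof}

It is convenient to rescale and to add two parameters. With $\mO_\bz$ the translate of $\mO$ by $\bz$, define
$$\Xi(u,v,\lambda):=\Tr\exp\Big(-\beta H_0-uV-v\cN-\lambda\sum_{\bz\in\G}\mO_\bz\Big).$$
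Then $Z(u/\beta)=\Xi(u,0,0)$ and $G(u/\beta)=-L^{-d}(\partial_\lambda\Xi/\Xi)(u,0,0)$.

\subsection{The density of states}
Let $\varrho(s)$ be the normalized Lebesgue measure of $\{\bk\in[-\pi,\pi]^d\mid\eps(\bk)<s\}$, and let $\rho:=\varrho(\mu)$. Thus $\rho>0$ exactly when $\mu>\eps_-$.

\begin{lemma}\label{lem_dos}
For all $\mu,s\in\R$ and $a>0$,
\begin{gather*}
\varrho(s+a)-\varrho(s)\le ca^{1/4},\qquad L^{-d}\,\sharp\{\bk\in\G^*\mid|E_\bk|\le a\}\le c(a+L^{-1})^{1/4},\\
\Big|L^{-d}\sum_{\bk\in\G^*}\frac1{1+e^{\beta E_\bk}}-\rho\Big|\le c(\beta^{-1}+L^{-1})^{1/4}.
\end{gather*}
\end{lemma}
\begin{proof}
For the first bound we may assume $a\le1$. The set on which $\cos k$ lies in a given interval of length $b$ has measure at most $c\sqrt b$ in $[-\pi,\pi]$. The function $\eps$ is affine in $\cos k_1$ with slope $A=-2t-4t'\sum_{j\ge2}\cos k_j$. If $d=1$ or $t'=0$, then $A$ is a non-zero constant and the bound follows. Otherwise $\{|A|\le\sqrt a\}$ has measure at most $ca^{1/4}$, by integration in $k_2$. On its complement we integrate in $k_1$ with $b=\sqrt a$.

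Let $\varrho_L(s)$ be the fraction of $\bk\in\G^*$ with $\eps(\bk)<s$. As $\eps$ is Lipschitz, $\varrho(s-c/L)\le\varrho_L(s)\le\varrho(s+c/L)$. This gives the second bound. It also gives the third, because the normalized sum there equals $\int\varrho_L(\mu+s/\beta)(4\cosh^2(s/2))^{-1}ds$.
\end{proof}

\section{Grassmann Gaussian integrals in operator norm}\label{sec_grassmann}
Here we prove a general criterion for a Grassmann integral to be non-zero. All Hilbert spaces are finite dimensional, and no constant depends on their dimension.

\subsection{Substitutions}
Let $\cH$ be a Hilbert space with orthonormal basis $\{e_i\}$. Its Grassmann algebra $\Ext\cH$ is also the Fock space over $\cH$. We identify $F\in\Ext\cH$ with the operator of left multiplication by $F$, and write $\|F\|$ for the \emph{operator} norm. This norm is submultiplicative and agrees with the Hilbert norm on $\cH$. Let $\partial_i$ be the left derivative with respect to $e_i$. Let $\cH'$ be a copy of $\cH$ with basis $\{e_i'\}$, and put $\cD:=\sum_ie_i'\partial_i$ on $\Ext(\cH\oplus\cH')$.

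\begin{lemma}\label{lem_linear}
\begin{enumerate}[(i)]
\item The homomorphism $\Ext\cH\to\Ext\cK$ induced by a linear contraction $T:\cH\to\cK$ does not increase the norm.
\item If $F\in\Ext^n\cH$, $n\ge1$, then $\|\cD F\|\le2\sqrt{n+1}\|F\|$ and $\|\cD^2F\|\le4(n+1)\|F\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
An isometry sends $F$ to an operator unitarily equivalent to $F\otimes1$. An orthogonal projection compresses $F$ to the vacuum of its kernel. Every contraction is the isometry $v\mapsto(Tv,(1-T^*T)^{1/2}v)$ followed by a projection. This proves (i).

The isometry $e_i\mapsto\sqrt{1-s}\,e_i+e^{\mathrm i\varphi}\sqrt s\,e_i'$ sends $F$ to
$$\sum_ke^{\mathrm ik\varphi}s^{k/2}(1-s)^{(n-k)/2}\cD^kF/k!.$$
Each Fourier coefficient in $\varphi$ has norm at most $\|F\|$. Take $s=1/(n+1)$ and use $(1-s)^{-n/2}<2$.
\end{proof}

The next lemma shows that a non-linear substitution of size $b$ costs a damping of order only $b^2$.

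\begin{lemma}\label{lem_nonlinear}
Let $m$ be odd, $0<r<1$ and $b:=3^{-m/2}\sqrt{1-r}/10$. Let $\theta,\zeta_1,\dots,\zeta_m\in\cH$ be orthonormal. Define a homomorphism $S$ of $\Ext\cH$ by
$$S\theta=rb\,\zeta_1\cdots\zeta_m,\qquad S\zeta_l=r\zeta_l,$$
and by $Sv=v$ for vectors $v$ orthogonal to these. Then $\|SF\|\le\|F\|$ for all $F$.
\end{lemma}
\begin{proof}
Let $\cK$ be the span of the $\zeta_l$ and $\cS:=\C\theta\oplus\cK$. Let $f_I$, $I\subset\{0,\dots,m\}$, be the monomials in $\theta,\zeta_1,\dots,\zeta_m$. Write $F=\sum_IF_If_I$ with $F_I\in\Ext\cS^\perp$. On $\Ext\cS^\perp\otimes\Ext\cS$ the operator $F$ is $\sum_IF_I\mathsf P^{|I|}\otimes f_I$, where $\mathsf P$ is the parity operator. Since $S$ preserves parity, $SF$ is the same sum with $Sf_I$ in place of $f_I$. Unital completely positive maps are completely contractive. It therefore suffices to extend $S:\Ext\cS\to\Ext\cK$ to such a map between the full matrix algebras on these two Fock spaces.

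On $\Ext\cS$ we factor $S=S'S''$. Here $S''f_I:=r^{|I|}f_I$, and $S'(A+\theta A'):=A+bBA'$ for $A,A'\in\Ext\cK$, with $B:=\zeta_1\cdots\zeta_m$. Let $\iota:\Ext\cK\to\Ext\cS$ be the inclusion and $Q:=B\theta^*-\theta B^*$. Then $Q^*=-Q$ and $\|Q\|\le2$. The map
$$\Phi(Y):=\iota^*e^{bQ}Ye^{-bQ}\iota$$
is unital and completely positive. For $Y=A+\theta A'$ the relations $\iota^*\theta=0$ and $\theta^*\iota=0$ give $\iota^*Y\iota=A$ and $\iota^*[Q,Y]\iota=BA'$. By Taylor's formula $\cE:=(S'-\Phi)S''$ satisfies $\cE(1)=0$ and $\|\cE(f_I)\|\le8b^2$.

The Poisson kernel $K_r(\varphi)=\sum_{k\in\Z}r^{|k|}e^{ik\varphi}$ is at least $p:=(1-r)/2$. Hence, with $\mathsf N$ the number operator on $\Ext\cS$, the map
$$\Psi(Y):=\int_0^{2\pi}(K_r(\varphi)-p)\,e^{i\varphi\mathsf N}Ye^{-i\varphi\mathsf N}\frac{d\varphi}{2\pi}$$
is completely positive. Let $\tr$ be the normalized trace. On $\Ext\cS$ we have $S''=\Psi+p\tr$, and so $S=\Phi\Psi+p\tr+\cE$.

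Since $\tr(f_I^*f_J)=2^{-|I|}\delta_{I,J}$, and $\tr(f_If_J)=0$ for $I\ne\emptyset$, the map
$$\Theta(Y):=p\tr Y+\sum_{I\ne\emptyset}2^{|I|}\big(\tr(f_I^*Y)\,\cE(f_I)+\tr(f_IY)\,\cE(f_I)^*\big)$$
extends $p\tr+\cE$. By Choi's criterion \cite{Choi}, a map $Y\mapsto\sum_a\tr(A_aY)B_a$ is completely positive if $\sum_aA_a^t\otimes B_a\ge0$. For $\Theta$ this matrix is $p$ plus a self-adjoint matrix of norm at most $2\cdot3^{m+1}\cdot8b^2\le p$. Thus $\Phi\Psi+\Theta$ is the required extension.
\end{proof}

\begin{lemma}\label{lem_derivation}
Let $m$ be odd, let $\cK$ have an orthonormal basis $\{\zeta_{x,l}\}_{x\in X,\,1\le l\le m}$, and let $T:\cK\to\cH$ be a contraction. Let $(K_{xi})$ be a matrix of operator norm at most $1$. Then for $F\in\Ext^n\cH$, $n\ge1$,
$$\Big\|\sum_{x\in X}(T\zeta_{x,1})\cdots(T\zeta_{x,m})\sum_iK_{xi}\partial_iF\Big\|\le120\cdot3^{m/2}\,n\|F\|.$$
\end{lemma}
\begin{proof}
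Introduce new orthonormal generators $\theta_x$. By Lemma \ref{lem_linear}, the element $\sum_{x,i}K_{xi}\theta_x\partial_iF$ has norm at most $2\sqrt{n+1}\|F\|$. Let $J:\cH\to\cK\oplus\cH$ be the isometry $Jv:=(T^*v,(1-TT^*)^{1/2}v)$. We apply the following substitutions in turn: $J$; that of Lemma \ref{lem_nonlinear} for $\theta_x,\zeta_{x,1},\dots,\zeta_{x,m}$, once for each $x$; multiplication by $r$ on the second summand of $\cK\oplus\cH$; and $J^*$. None increases the norm. Since $J^*J=1$ and $J^*\zeta_{x,l}=T\zeta_{x,l}$, the result is $r^nb$ times the element to be estimated. For $r=n/(n+1)$ we have $(r^nb)^{-1}\le30\cdot3^{m/2}\sqrt{n+1}$.
\end{proof}

\subsection{A non-vanishing criterion}
Suppose now that the basis $\{e_i\}$ consists of pairs $\overline\xi_p,\xi_p$. Let $\int\cdot\,d\mu$ be the Grassmann Gaussian integral with $\int\overline\xi_p\xi_q\,d\mu=\delta_{p,q}$ and $\int\xi_p\xi_q\,d\mu=\int\overline\xi_p\overline\xi_q\,d\mu=0$.

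\begin{definition}
An element of $\Ext^m\cH$ is \emph{elementary} if it has the form $\sum_x(T\zeta_{x,1})\cdots(T\zeta_{x,m})$, where $\{\zeta_{x,l}\}$ is a finite orthonormal system and $T$ is a contraction from its span to $\cH$. For $W\in\Ext^m\cH$ let $\nn W$ be the infimum of $\sum_a|z_a|$ over all representations $W=\sum_az_aW_a$ with $z_a\in\C$ and $W_a$ elementary.
\end{definition}

\begin{proposition}\label{pro_criterion}
Let $W=W_2+W_4+\cdots$ with $W_m\in\Ext^m\cH$, and assume that $\sum_m32^m\nn{W_m}\le1/2$. Then $\int e^Wd\mu\ne0$, and for $F\in\Ext^n\cH$
\begin{equation}\label{eq_moments}
\Big|\int Fe^Wd\mu\Big|\le8^n\|F\|\,\Big|\int e^Wd\mu\Big|.
\end{equation}
\end{proposition}
\begin{proof}
Let $s_n$ be the supremum of $|\int Fe^Wd\mu|$ over $F\in\Ext^n\cH$ with $\|F\|\le1$. It vanishes for odd $n$ and for $n>\dim\cH$. The matrix $A_{ij}:=\int e_ie_jd\mu$ has norm at most $1$. For even $n\ge2$, the identity $nF=\sum_ie_i\partial_iF$ and integration by parts give
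\begin{equation}\label{eq_SD}
n\int Fe^Wd\mu=\int\sum_{i,j}A_{ij}\big(\partial_j\partial_iF+(\partial_jW)(\partial_iF)\big)e^Wd\mu.
\end{equation}

We have $\cD^2F=\sum_{i,j}e_i'e_j'\partial_j\partial_iF$. In the unit vector $\prod_p2^{-1/2}(1+\overline\xi{}_p'\xi_p')$ of $\Ext\cH'$ the operator $e_i'e_j'$ has expectation $A_{ij}/2$. Taking this partial expectation and using Lemma \ref{lem_linear}, we get
$$\Big\|\sum_{i,j}A_{ij}\partial_j\partial_iF\Big\|\le16n\|F\|.$$
If $W'$ is elementary of degree $m$, then $\sum_{i,j}A_{ij}(\partial_jW')(\partial_iF)$ is a sum of $m$ terms as in Lemma \ref{lem_derivation}, with $m-1$ in place of $m$. The $l$th term has $K_{xi}=\pm\sum_jA_{ij}\<e_j,T\zeta_{x,l}\>$. Since $120m3^{(m-1)/2}\le64\cdot4^m$, the equality \eqref{eq_SD} implies
$$s_n\le16s_{n-2}+64\sum_m4^m\nn{W_m}s_{n+m-2}.$$
With $s:=\max_n8^{-n}s_n$ this gives $8^{-n}s_n\le3s/4$ for all $n\ge1$. Hence $s=s_0$, which is \eqref{eq_moments}.

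Finally put $f(z):=\int e^{zW}d\mu$ for $z\in[0,1]$. By \eqref{eq_moments} applied to $zW$, we have $|f'(z)|\le\sum_m8^m\|W_m\|\,|f(z)|$. As $f(0)=1$, Gronwall's inequality excludes $f(1)=0$.
\end{proof}

\section{Upper bound on the perturbation series}\label{sec_upper}
We now bound $G(U)-a_0$ for complex $U$. Sections \ref{sub_high} and \ref{sub_strips} hold uniformly in $\mu\in\R$. There we set
\begin{equation}\label{eq_eta}
M:=\min\{\beta,L\},\qquad\kappa:=\frac1{32(d+1)},\qquad\eta:=M^{-\kappa},
\end{equation}
and assume that $M$ exceeds a sufficiently large constant depending only on $d,t,t'$.

\subsection{Integration away from the Fermi surface}\label{sub_high}
We use the discretization of \cite{K1}. For $h\in2\N/\beta$ let $[0,\beta)_h:=[0,\beta)\cap\Z/h$. The parameter $h$ is always taken sufficiently large, depending on the model, $\beta$ and $L$. Frequencies $\omega$ run over the odd multiples of $\pi/\beta$ in $(-\pi h,\pi h)$. A function $\hat A(\omega,\bk)$ defines a covariance
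$$A(\bx\s s,\by\tau s'):=\frac{\delta_{\s,\tau}}{\beta L^d}\sum_{\omega,\bk}e^{i\bk\cdot(\by-\bx)-i\omega(s'-s)}\hat A(\omega,\bk)$$
on $\G\times\{\ua,\da\}\times[0,\beta)_h$. Our convention for its Gaussian integral is $\int\opsi_X\psi_Yd\mu_A=A(X,Y)$. We say that $A$ has determinant bound $b$ if
$$|\det(\<\mathbf u_j,\mathbf v_k\>A(X_j,Y_k))_{1\le j,k\le n}|\le b^{2n}$$
for all $n,X_j,Y_k$ and all vectors $\mathbf u_j,\mathbf v_k$ of norm at most $1$ in any Hilbert space. By \cite[Lemma C.4]{K1} the free covariance $C$ corresponds to
$$1/\hat C(\omega,\bk)=h\big(1-e^{(-i\omega+E_\bk)/h}\big).$$
It has determinant bound $2$ (\cite[Theorem 2.4]{PS}, \cite[Lemma 2.5]{K1}).

In the normally ordered expression for $uV+v\cN+\lambda\sum_\bz\mO_\bz$ replace $\psi_{\bx\s}^*,\psi_{\bx\s}$ by $\opsi_{\bx\s s},\psi_{\bx\s s}$, and average over $s\in[0,\beta)_h$. Call the result $\cV$, and put $P_h(u,v,\lambda):=\int e^{-\cV}d\mu_C$.

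\begin{lemma}\label{lem_discrete}
As $h\to\infty$, $P_h\to\Xi/\Xi(0,0,0)$ locally uniformly on $\C^3$.
\end{lemma}
\begin{proof}
The argument is that of \cite[Section 3]{K1}. By the Dyson expansion and Wick's rule (\cite[Appendix B]{K1}), the term of order $n$ of the limit is an integral over $[0,\beta]^n$ of a finite sum of determinants of the free covariance. The integrand is bounded and continuous where the times are distinct. The term of order $n$ of $P_h$ is its Riemann sum. By the determinant bound both terms are at most $(cL^d(|u|+|v|+|\lambda|))^n/n!$, so dominated convergence applies.
\end{proof}

Fix a smooth $\phi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Define
$$\Lambda:=\min\{\beta^{-1/(2d+2)},L^{d+1}/\beta\},\qquad\chi(\omega,\bk):=\phi(\omega/\Lambda)\phi(E_\bk/\Lambda),$$
and split $C=C_<+C_>$ with $\hat C_<:=\chi\hat C$. By the definitions and Lemma \ref{lem_dos},
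\begin{equation}\label{eq_scales}
\begin{gathered}
\Lambda\le\eta^{16},\qquad\beta\Lambda\ge M^{1/2}\ge\eta^{-16},\qquad\log(\beta\Lambda)\le(d+1)\log M\le c\eta^{-1},\\
L^{-d}\,\sharp\{\bk\in\G^*\mid|E_\bk|\le2\Lambda\}\le c\eta^4.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_high}
The covariance $C_>$ has determinant bound $3$. Its diagonal value $\rho_>:=C_>(X,X)$ satisfies $|\rho_>-\rho|\le c\eta^3$. Moreover,
$$\alpha:=\frac1h\sum_Y|C_>(X,Y)|=\frac1h\sum_Y|C_>(Y,X)|\le c\beta\eta^{16}.$$
\end{lemma}
\begin{proof}
For $|\omega|\le\pi h$ we have $|\hat C|\le c/(|\omega|+|E_\bk|)$. Thus \eqref{eq_scales} gives
$$(\beta L^d)^{-1}\sum_{\omega,\bk}|\hat C_<|\le c\eta^4\log(\beta\Lambda)\le c\eta^3.$$
Since $C(X,X)=L^{-d}\sum_\bk(1+e^{\beta E_\bk})^{-1}$, the estimate of $\rho_>$ follows from Lemma \ref{lem_dos}. By Gram's inequality $C_<$ has determinant bound $1$. Expanding in complementary minors bounds the determinants for $C-C_<$ by $\sum_k\binom nk^24^k\le9^n$.

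For $X=(\mathbf0,\s,0)$ and $Y=(\bx,\s,s)$ introduce the weight $w:=\prod_{j=0}^d(1+\Lambda^2b_j^2)$, where
$$b_0:=\frac\beta{2\pi}|e^{2\pi is/\beta}-1|,\qquad b_j:=\frac L{2\pi}|e^{2\pi ix_j/L}-1|\quad(j\ge1).$$
Then $h^{-1}\sum_{\bx,s}w^{-1}\le c\Lambda^{-1}\min\{L,\Lambda^{-1}\}^d$. Regard $\hat C_>$ as a smooth function of $(\omega,\bk)$, periodic in $\omega$ with period $2\pi h$. The derivatives of $1/\hat C$ of orders $1,\dots,d+1$ are bounded by $c$, and $|\omega|+|E_\bk|\ge\Lambda$ on the support of $1-\chi$. Hence the derivatives of $\hat C_>$ of order $n\le d+1$ are at most $c\Lambda^{-n}/(|\omega|+\Lambda)$ for $|\omega|\le\pi h$. The same holds for the difference quotients on the lattice of $(\omega,\bk)$, because $1/\beta\le\Lambda$. Plancherel's identity now gives
$$\frac1h\sum_{\bx,s}w|C_>|^2\le\frac c\beta\sum_\omega(|\omega|+\Lambda)^{-2}\le c\Lambda^{-1}.$$
By the Cauchy--Schwarz inequality $\alpha\le c\Lambda^{-1}\min\{L,\Lambda^{-1}\}^{d/2}$. According to which term defines $\Lambda$, this is at most $c\beta^{1/2}$ or $c\beta/L$.
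\end{proof}

Let $W^{(p)}$ be the term of order $p$ in $(u,v,\lambda)$ of $\log\int e^{-\cV(\psi+\psi')}d\mu_{C_>}(\psi')$. It is even and invariant under the translations of $\G$. A subscript $m$ denotes the part of degree $m$ in $\psi,\opsi$. For a Grassmann polynomial $F$ let $|F|_1$ be $L^{-d}$ times the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem_tree}
$W^{(p)}$ has degree at most $2p+2$, and for $|u|,|v|,|\lambda|\le\eta^{-1}$
$$|W^{(p)}|_1\le c\eta^{-1}(c\eta^{15})^{p-1}.$$
In particular $W:=\sum_{p\ge1}W^{(p)}$ converges and $P_h=\int e^Wd\mu_{C_<}$.
\end{lemma}
\begin{proof}
Take copies $\psi^1,\dots,\psi^p$ of the fields, and let $\Delta_{q,q'}$ be the Laplacian which contracts one $\opsi{}^q$ with one $\psi^{q'}$ through $C_>$. The tree formula \cite[Theorem 3]{SW} states that
$$W^{(p)}=\frac{(-1)^p}{p!}\sum_T\mathbb E_T\Big[e^{\sum_{q,q'}\mathsf M_{qq'}\Delta_{q,q'}}\Big]\prod_{\{q,q'\}\in T}(\Delta_{q,q'}+\Delta_{q',q})\prod_{q=1}^p\cV(\psi^q)\Big|_{\psi^q=\psi}.$$
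Here $T$ runs over the trees on $\{1,\dots,p\}$, and $\mathbb E_T$ is a probability average over positive semidefinite matrices $\mathsf M$ with unit diagonal. The tree lines remove $2(p-1)$ of at most $4p$ fields.

There are $p^{p-2}\le e^pp!$ trees. For each there are at most $c^p$ ways to choose the type of monomial at each vertex and the fields which are used by the tree lines, integrated or left external. The integrated fields give a determinant bounded by $c^p$, by Lemma \ref{lem_high}. We sum over the positions and times of the vertices, starting from the leaves. Each vertex other than the root gives at most $c\eta^{-1}\alpha/\beta$, and the root gives $c\eta^{-1}L^d$. This proves the bound. The identity $e^W=\int e^{-\cV(\psi+\psi')}d\mu_{C_>}(\psi')$ holds as a power series, and hence on the whole polydisc.
\end{proof}

\subsection{Zero-free strips}\label{sub_strips}
We use the following form of \cite[Corollary 1.5]{MSS}. If $\Pi$ is an orthogonal projection on $\ell^2(\G)$ whose diagonal entries are at most $b$, then for any $J\in\N$ there is a partition $\G=S_1\cup\dots\cup S_J$ with
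\begin{equation}\label{eq_MSS}
\|\Pi1_{S_j}\|\le J^{-1/2}+b^{1/2}\qquad(1\le j\le J).
\end{equation}

\begin{proposition}\label{pro_strips}
Let $\mu\in\R$ and $M\ge c$. Assume that $u,v\in\C$ satisfy
\begin{equation}\label{eq_domain}
|u|,|v|<\eta^{-1},\qquad\dist\big(\im(v+\varrho(\mu)u),\ \pi(2\Z+1)\big)>\eta.
\end{equation}
Then $\Xi(u,v,0)\ne0$. If moreover $v=0$, then $|G(u/\beta)-a_0|\le\eta$.
\end{proposition}
\begin{proof}
\emph{Step 1: the Hartree term.} Set $\lambda=0$ and $\nu:=v+\rho u$. With $N_h:=(\beta h)^{-1}\sum_X\opsi_X\psi_X$ we have
$$W_2^{(1)}=-(v+\rho_>u)N_h,\qquad W_4^{(1)}=-\frac u{\beta h}\sum_{\bx,s}\opsi_{\bx\ua s}\psi_{\bx\ua s}\opsi_{\bx\da s}\psi_{\bx\da s}.$$
Write $W=W_0-\nu N_h+\tilde W$, so that
\begin{equation}\label{eq_Wtilde}
\tilde W=(\rho-\rho_>)uN_h+W_4^{(1)}+\sum_{p\ge2}\sum_{m\ge2}W_m^{(p)}.
\end{equation}
Define a covariance $A$ by $\hat A:=\chi/(1/\hat C-\chi\nu/\beta)$ on the support of $\chi$ and $\hat A:=0$ elsewhere.

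Put $y:=\im\nu/\beta$. By \eqref{eq_domain} and \eqref{eq_scales}, $|\omega-y|>\eta/\beta$ and $|\nu|/\beta\le2\eta^{15}\Lambda$. On the support of $\chi$ we have $1/\hat C=i\omega-E_\bk+O(1/h)$. Where $\chi=1$, the denominator of $\hat A$ therefore has modulus at least $|\omega-y|/2$. Where $\chi<1$, we have $|i\omega-E_\bk|\ge\Lambda$, and the modulus is at least $\Lambda/2\ge|\omega-y|/6$. Hence
\begin{equation}\label{eq_gamma}
|\hat A(\omega,\bk)|\le q(\omega):=\frac6{|\omega-y|},\qquad\gamma^2:=\frac1\beta\sum_{|\omega|\le2\Lambda}q(\omega)\le c\eta^{-1}.
\end{equation}
Absorbing the quadratic term into the Gaussian integral gives, for every $F$,
\begin{equation}\label{eq_absorb}
\int Fe^Wd\mu_{C_<}=e^{W_0}\prod_{\omega,\bk}\big(1-\nu\hat C_<(\omega,\bk)/\beta\big)^2\int Fe^{\tilde W}d\mu_A,
\end{equation}
and the factor in front is not zero.

\emph{Step 2: a Hilbert space for $A$.} Let $\cH_0$ have an orthonormal basis $f_{\omega\s},\overline f_{\omega\s}$ with $|\omega|\le2\Lambda$, and let $\cH:=\ell^2(\G)\otimes\cH_0$. With $\varphi_\bk(\bx):=L^{-d/2}e^{i\bk\cdot\bx}$ we take the paired basis
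$$\xi_{\omega\bk\s}:=\varphi_{-\bk}\otimes f_{\omega\s},\qquad\overline\xi_{\omega\bk\s}:=\varphi_\bk\otimes\overline f_{\omega\s}.$$
Let $B$ multiply both vectors by the same square root of $\hat A(\omega,\bk)/q(\omega)$. Then $\|B\|\le1$. Since $E_{-\bk}=E_\bk$, we also have $B=B(\Pi\otimes1)$, where $\Pi$ projects onto the span of the $\varphi_\bk$ with $|E_\bk|\le2\Lambda$. By \eqref{eq_scales} the diagonal entries of $\Pi$ are at most $c\eta^4$. Substitute
\begin{gather*}
\psi_{\bx\s s}\mapsto B(1_\bx\otimes g_{\s s}),\qquad g_{\s s}:=\sum_{|\omega|\le2\Lambda}\sqrt{q(\omega)/\beta}\,e^{-i\omega s}f_{\omega\s},\\
\opsi_{\bx\s s}\mapsto B(1_\bx\otimes\overline g_{\s s}),\qquad\overline g_{\s s}:=\sum_{|\omega|\le2\Lambda}\sqrt{q(\omega)/\beta}\,e^{i\omega s}\overline f_{\omega\s}.
\end{gather*}
The images have covariance $A$ under the integral $d\mu$ of Section \ref{sec_grassmann}. We may thus compute $\int\cdot\,d\mu_A$ in $\Ext\cH$, and we keep the same symbols for the images. Since $\|g_{\s s}\|=\|\overline g_{\s s}\|=\gamma$,
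\begin{equation}\label{eq_point}
\|\psi_X\|,\ \|\opsi_X\|\le c\gamma\eta^2\le c\eta^{3/2}.
\end{equation}

\emph{Step 3: the size of $\tilde W$.} We claim that any translation invariant polynomial $F$ which is homogeneous of degree $m\ge2$ satisfies
\begin{equation}\label{eq_compare}
\nn F\le m^2\gamma^m|F|_1.
\end{equation}
By averaging over translations it suffices to bound by $m^2\gamma^m$ the sum of all translates of one monomial. Let $Y\subset\G$ be the set of its sites. Before $B$ is applied, the monomial is a product of $m$ vectors of norm $\gamma$ in $\ell^2(Y)\otimes\cH_0$. By the Gram--Schmidt process it equals $z\zeta_1\cdots\zeta_m$, with $|z|\le\gamma^m$ and $\zeta_l$ orthonormal in that space, unless it is zero. A translate of $Y$ meets fewer than $m^2$ other translates. So the translations can be divided into $m^2$ classes, each giving disjoint translates of $Y$. The sum over one class is $z$ times an elementary element. This proves \eqref{eq_compare}.

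By \eqref{eq_gamma}, \eqref{eq_compare} and Lemmas \ref{lem_high} and \ref{lem_tree}, the first and last terms of \eqref{eq_Wtilde} satisfy
\begin{gather*}
\nn{(\rho-\rho_>)uN_h}\le c\eta^3\eta^{-1}\gamma^2\le c\eta,\\
\sum_{p\ge2}\sum_{m\ge2}32^m\nn{W_m^{(p)}}\le\sum_{p\ge2}(c\eta^{-1})^{p+2}(c\eta^{15})^{p-1}\le c\eta^{11}.
\end{gather*}
For the middle term apply \eqref{eq_MSS} with $J=\lceil\eta^{-4}\rceil$. The restriction of $B$ to $\ell^2(S_j)\otimes\cH_0$ has norm at most $c\eta^2$. For fixed $s$ the four vectors $g_{\s s},\overline g_{\s s}$ are orthogonal. Hence the sum over $\bx\in S_j$ of the quartic monomials is $(c\gamma\eta^2)^4$ times an elementary element, and
$$\nn{W_4^{(1)}}\le|u|\,J\,(c\gamma\eta^2)^4\le c\eta.$$
Proposition \ref{pro_criterion} therefore applies to $\tilde W$. By \eqref{eq_absorb}, $P_h(u,v,0)\ne0$ on the open set \eqref{eq_domain} for all large $h$. The entire function $\Xi(\cdot,\cdot,0)$ is not identically zero on any open set. Lemma \ref{lem_discrete} and Hurwitz's theorem show that it has no zero in \eqref{eq_domain}.

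\emph{Step 4: the correlation function.} Let $\<F\>:=\int Fe^{\tilde W}d\mu_A/\int e^{\tilde W}d\mu_A$. At $\lambda=0$ we have $\partial_\lambda P_h/P_h=\<\partial_\lambda W\>$ by \eqref{eq_absorb}. Cauchy's estimate in Lemma \ref{lem_tree} gives $|\partial_\lambda W^{(p)}|_1\le c(c\eta^{15})^{p-1}$. By \eqref{eq_moments} and \eqref{eq_point}, every monomial of degree at least $2$ has expectation of modulus at most $c\eta^3$. Therefore
$$L^{-d}\big|\partial_\lambda P_h/P_h-\partial_\lambda W_0^{(1)}\big|\le c\eta^3.$$
The number $\partial_\lambda W_0^{(1)}$ is independent of $u,v$. We compare $(u,0)$ with $(0,0)$ and let $h\to\infty$ to get $|G(u/\beta)-a_0|\le c\eta^3\le\eta$.
\end{proof}

\subsection{The empty band and the filled band}
For $\mu\notin[\eps_-,\eps_+]$ define
$$\hat H(U):=\begin{cases}H_0+UV&\text{if }\mu<\eps_-,\\-H_0+U(V-\cN)&\text{if }\mu>\eps_+.\end{cases}$$
In the second case the particle-hole transformation $\psi_{\bx\s}\leftrightarrow\psi_{\bx\s}^*$ maps $H$ to $\hat H$ plus a scalar. It maps $\mO$ to a constant plus at most six normally ordered monomials with coefficients $\pm1$. In both cases $\Tr e^{-\beta\hat H}$ has the same zeros as $Z$.

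The following expansion uses inclusion-exclusion in the spirit of Yarotsky \cite{Y} and the induction of Dobrushin \cite{Do}.

\begin{proposition}\label{pro_gapped}
Let $\mu\notin[\eps_-,\eps_+]$ and $\delta\in(0,1)$. There is $c$, depending also on $\mu,\delta$, such that $Z(U)\ne0$ and $|G(U)-a_0|\le ce^{-\beta/c}$ whenever $\beta,L\ge c$ and $|U|\le(1-\delta)R_*$.
\end{proposition}
\begin{proof}
There is $\Delta>0$, independent of $\beta,L,U$, such that
\begin{equation}\label{eq_accretive}
(\hat H+\hat H^*)/2\ge\Delta\cN.
\end{equation}
For $\mu>\eps_+$ this follows from $-H_0\ge R_*\cN$ and $0\le\cN-V\le\cN$. For $\mu<\eps_-$ it follows from $H_0\ge(\eps_--\mu)\cN$ and Lemma \ref{lem_stability}, which gives $0\le V\le g_LH_0$ with $g_L\to1/R_*$.

Let $\ell:=\lceil\beta^2\rceil$. Divide $\Z/L\Z$ into arcs of length between $\ell$ and $2\ell$, or use one arc if $L<\ell$. Products of arcs are called blocks. Two blocks are adjacent if their distance in the maximum norm is at most $1$. For a set $Y$ of blocks let $\overline Y$ consist of $Y$ and the blocks adjacent to it, so that $\sharp\overline Y\le3^d\sharp Y$.

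Let $A$ be either $1$ or a normally ordered monomial of degree $2$ or $4$ commuting with $\cN$. Let $\hat H_Y,A_Y$ be the compressions to the Fock space over $Y$, and set
$$Z_Y(A):=\Tr(e^{-\beta\hat H_Y}A_Y),\qquad w_A(Y):=\sum_{Y'\subset Y}(-1)^{\sharp(Y\setminus Y')}Z_{Y'}(A).$$
Then $Z_X(A)=\sum_{Y\subset X}w_A(Y)$, and $w_A(Y)=0$ unless $Y$ contains the sites of $A$. If $Y_1$ contains these sites and $Y_2\cap\overline Y_1=\emptyset$, the traces factorize, so $w_A(Y_1\cup Y_2)=w_A(Y_1)w_1(Y_2)$. We claim that
\begin{equation}\label{eq_weight}
|w_A(Y)|\le e^{-\beta y/c}\qquad\text{if }y:=\sharp Y\ge1.
\end{equation}

The $n$-particle space over $Y$ has dimension at most $(by)^n/n!$, where $b:=2(2\ell)^d$. Put $a:=3^{-d}/2$. By \eqref{eq_accretive}, the sectors with $n\ge ay$ contribute to $w_A(Y)$ at most
$$2^y\sum_{n\ge ay}\frac{(by)^n}{n!}e^{-\beta\Delta n}\le\big(2e^{-\beta\Delta a/2}\exp(be^{-\beta\Delta/2})\big)^y.$$
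For $n<ay$ we expand in the hopping terms, using the Dyson series in the occupation number basis. Only histories in which every block of $Y$ is visited survive the alternating sum. A particle visits at most $3^d$ blocks in the course of $\ell$ jumps. So a surviving history with $j$ jumps has $y\le3^d(n+j/\ell)$, and hence $j\ge a\ell y$. For a given initial configuration these histories have total absolute weight at most
$$e^{c\beta n}\sum_{j\ge a\ell y}\frac{(c\beta n)^j}{j!}\le e^{4c\beta n-a\ell y}.$$
There are at most $(eb)^y$ configurations with $n\le y$. These sectors therefore contribute at most $(ebe^{c\beta-a\ell})^y$. Since $\ell\ge\beta^2$ and $b\le c\beta^{2d}$, \eqref{eq_weight} follows for large $\beta$.

Write $Z_X:=Z_X(1)$. We prove by induction on $\sharp X$ that $Z_X\ne0$ and $|Z_{X\setminus\{B\}}|\le2|Z_X|$ for each block $B\in X$. We have $Z_\emptyset=1$ and
$$Z_X=Z_{X\setminus\{B\}}+\sum_{\substack{B\in Y\subset X\\Y\text{ connected}}}w_1(Y)Z_{X\setminus\overline Y}.$$
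At most $c^y$ of these sets $Y$ have size $y$. By the induction hypothesis the sum is bounded by $|Z_{X\setminus\{B\}}|\sum_{y\ge1}(c2^{3^d}e^{-\beta/c})^y\le|Z_{X\setminus\{B\}}|/2$. This closes the induction.

Finally let $X$ be the set of all blocks and $A\ne1$. Then $Z_X(A)=\sum_Yw_A(Y)Z_{X\setminus\overline Y}$, where $Y\ne\emptyset$ and every component of $Y$ contains a site of $A$. There are again at most $c^y$ such sets of size $y$, so $|Z_X(A)/Z_X|\le ce^{-\beta/c}$. Thus $G(U)$ is within $ce^{-\beta/c}$ of a number independent of $U$.
\end{proof}

\section{Zeros of the partition function}\label{sec_zeros}
In this section we show that the regions found above are asymptotically optimal. Constants may now depend also on $\mu$.

\subsection{Inside the band}
\begin{proposition}\label{pro_zero}
Let $\eps_-<\mu\le\eps_+$ and $u_0=(i\omega_0-x_0)/\rho$ with $\omega_0\in\pi(2\Z+1)$ and $x_0\in\R$. If $\mu=\eps_+$, assume $x_0\le0$. There is $c$, depending also on $u_0$, such that for $\beta\ge c$ and $L\ge c\beta$ the function $u\mapsto Z(u/\beta)$ has a zero with
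$$|u-u_0|\le c(\beta^{-\kappa}\log\beta+\beta/L).$$
\end{proposition}
\begin{proof}
Here $\eta=\beta^{-\kappa}$. Put $K:=2|u_0|+2$ and $N:=2L^d$, and let $|u|<K$.

\emph{Step 1: zeros in the fugacity.} The polynomial $z\mapsto\Tr(z^\cN e^{-\beta H_0-uV})$ has constant term $1$ and degree exactly $N$. Write it as $\prod_{j=1}^N(1+ze^{-\xi_j(u)})$. Its vanishing at $z=-e^{\xi_j}$ says that $\Xi(u,v,0)=0$ for the chemical potential $\mu+\re\xi_j/\beta$, with $v\in i[-\pi,\pi]$ and $\im v\equiv\pi-\im\xi_j$ modulo $2\pi$. Proposition \ref{pro_strips} is uniform in the chemical potential. Hence each $\xi_j$ has a unique representative modulo $2\pi i$ such that
\begin{equation}\label{eq_confined}
|\im\xi_j-\varrho(\mu+\re\xi_j/\beta)\im u|\le\eta.
\end{equation}
We choose these representatives. Locally in $u$ they are given by fixed branches of the logarithm near the roots. By the argument principle $\sum_jF(u,\xi_j(u))$ is holomorphic wherever $F$ is holomorphic near the points $(u,\xi_j(u))$. The $\xi_j(0)$ are the numbers $\beta E_\bk$, each taken twice.

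\emph{Step 2: a change of variable.} Define the entire function
$$\tilde\varrho(\xi):=(\pi\beta)^{-1/2}\int_\R\varrho(\mu+s/\beta)e^{-(\xi-s)^2/\beta}ds.$$
By Lemma \ref{lem_dos}, $|\tilde\varrho(\xi)-\varrho(\mu+\re\xi/\beta)|\le c\beta^{-1/8}$ for $|\im\xi|\le K+2$. With that lemma and Cauchy's estimate we get $|\tilde\varrho'|\le c\beta^{-1/8}$ on the strip $|\im\xi|\le K+1$, which contains $i\omega_0$ and all $\xi_j$. Set $\theta:=2^{-11}$ and $a:=\theta/(2\eta)$. The map
$$f_u(\xi):=a(\xi-u\tilde\varrho(\xi)-x_0)$$
is injective on the strip, since its derivative has positive real part. By \eqref{eq_confined}, the points $z_j(u):=f_u(\xi_j(u))$ satisfy $|\im z_j|\le\theta$.

We use $w:=f_u(i\omega_0)$ as a new variable. It is affine in $u$, and its inverse obeys
\begin{equation}\label{eq_uw}
|u(w)-u_0|\le c(\beta^{-1/8}+|w|/a).
\end{equation}
If $w=z_j(u(w))$ for some $j$, then $\xi_j(u(w))=i\omega_0$, and so $Z(u(w)/\beta)=0$.

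For $x\in\R$ put $m(x,u):=\sum_j1/\cosh(x-\re z_j(u))$ and $m(x):=m(x,0)$. The function $\re\sum_j1/\cosh(x-z_j(u))$ is harmonic in $|u|<K$. It lies between $m(x,u)\cos\theta$ and $m(x,u)/\cos\theta$, and it equals $m(x)$ at $u=0$. Harnack's inequality gives
\begin{equation}\label{eq_harnack}
m(x)/4\le m(x,u)\le4m(x)\qquad(|u|\le K/2).
\end{equation}

\emph{Step 3: existence of a crossing.} Let $X:=c_1(\log\beta+a\beta/L)$, where $c_1$ is fixed below. Consider the rectangle of all $w=x+iy$ with $|x|\le X+2$ and $|y|\le\pi/2$. If $\beta$ and $L/\beta$ are large, \eqref{eq_uw} gives $|u(w)|\le K/2$ there. By \eqref{eq_uw} it suffices to find a solution of $w=z_j(u(w))$ in this rectangle. Suppose that there is none. Then, with $z_j=z_j(u(w))$,
$$Q(w):=-\sum_j\log\Big|\tanh\frac{w-z_j}2\Big|=\sum_j\artanh\frac{\cos(y-\im z_j)}{\cosh(x-\re z_j)}$$
is harmonic in the rectangle. Put $b:=\pi/2-\theta$. From $|\im z_j|\le\theta$ and \eqref{eq_harnack} we obtain
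\begin{align*}
Q&\ge0&&(|y|\le b),&Q&\ge m(x)/8&&(|y|\le1/2),\\
Q&\le16\theta m(x)&&(|y|=b),&Q&\le cN&&(1/2\le|y|\le b).
\end{align*}
Harnack's inequality in unit discs centered on the real axis extends the last bound to all $|x|\le X$, $|y|\le b$.

Let $k:=\pi/(2b)\in[1,2]$ and $I(x):=\int_{-b}^bQ(x+iy)\cos(ky)\,dy$. Then $m(x)/16\le I(x)\le cN$ for $|x|\le X$. Since $Q$ is harmonic, two integrations by parts give
$$I''(x)=k^2I(x)-k\big(Q(x+ib)+Q(x-ib)\big)\ge I(x)-64\theta m(x)\ge I(x)/4.$$
It follows that $I(X)+I(-X)\ge2I(0)\cosh(X/2)$, and so
\begin{equation}\label{eq_growth}
e^{X/2}m(0)\le cN.
\end{equation}

On the other hand, for large $\beta$ there is $\bk_0\in\R^d$ with $\eps(\bk_0)=\mu+x_0/\beta$. At least $(L/(a\beta))^d$ points of $\G^*$ lie within distance $2\pi((a\beta)^{-1}+L^{-1})$ of $\bk_0$ in the maximum norm. At these points $a|\beta E_\bk-x_0|\le c(1+a\beta/L)$. As $a\le\beta$, we get
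$$m(0)\ge c^{-1}N\beta^{-2d}e^{-ca\beta/L}.$$
The constants here and in \eqref{eq_growth} are independent of $c_1$. A large $c_1$ gives a contradiction.
\end{proof}

\subsection{Outside the band}
\begin{proposition}\label{pro_zero_gapped}
Let $\mu\notin[\eps_-,\eps_+]$ and $\delta\in(0,1)$. If $\beta$ and $L$ are sufficiently large, $Z$ has a zero with $|U|<(1+\delta)R_*$.
\end{proposition}
\begin{proof}
Suppose that the disc is free of zeros along a sequence with $\beta,L\to\infty$. The functions $f(U):=(\beta L^d)^{-1}\log\Tr e^{-\beta\hat H(U)}$, chosen real on the real axis, are then holomorphic in it, and $\re f\le c$. For real $|U|\le R_*/2$, \eqref{eq_accretive} gives $0\le f(U)\le\beta^{-1}\log4$. By the Borel--Carath\'eodory inequality the $f$ are locally uniformly bounded. By Vitali's theorem $f\to0$ on the whole disc.

For real $U$ and any unit vector $\Phi$ we have $f(U)\ge-L^{-d}\<\Phi,\hat H(U)\Phi\>$. We obtain a contradiction by finding a real $U$ in the disc and vectors $\Phi$ whose energy per site has a negative upper limit.

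If $\mu>\eps_+$, take $U>R_*$ and fill with spin $\ua$ all momenta with $|E_\bk|<U$. Then $V\Phi=0$, and the energy per site tends to $-(2\pi)^{-d}\int\max\{U-|E_\bk|,0\}\,d\bk<0$.

If $\mu<\eps_-$, take $U<-R_*$. With $p_\bk:=1/(2E_\bk)$, $g_L:=L^{-d}\sum_\bk p_\bk$ and the vacuum $\Omega$, let
$$\Phi:=\prod_{\bk\in\G^*}(1+s^2p_\bk^2)^{-1/2}\big(1+sp_\bk\hat\psi_{\bk\ua}^*\hat\psi_{-\bk\da}^*\big)\Omega\qquad(s>0).$$
Then $L^{-d}\<\Phi,H_0\Phi\>\le s^2g_L$, while uniformly in $L$
$$L^{-d}\<\Phi,V\Phi\>\ge|\<\Phi,\psi_{\mathbf0\da}\psi_{\mathbf0\ua}\Phi\>|^2=\Big(L^{-d}\sum_\bk\frac{sp_\bk}{1+s^2p_\bk^2}\Big)^2=s^2g_L^2-O(s^4).$$
The energy per site is at most $s^2g_L(1-|U|g_L)+O(s^4)$. Since $g_L\to1/R_*$, its upper limit is negative for small fixed $s$.
\end{proof}

\subsection{The radius of convergence}
We can now state the main result. Recall $R_*$ from \eqref{eq_Rstar} and $\kappa=1/(32(d+1))$.

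\begin{theorem}\label{thm_main}
Let $d\ge1$, let $\eps(\cdot)$ be non-constant and let $\mu\ne\eps_-$. For every $\delta\in(0,1)$ there is $M_0$, depending only on $d,t,t',\mu,\delta$, such that the following hold for all $\beta,L\ge M_0$.
\begin{enumerate}[(i)]
\item Put $r:=(1-\delta)R_*$. For all $\bx_1,\bx_2,\by_1,\by_2\in\G$, $m\in\N\cup\{0\}$ and $U\in\C$ with $|U|<r$, we have $Z(U)\ne0$, $G(U)=\sum_{n=0}^\infty a_nU^n$ and
$$\Big|G(U)-\sum_{n=0}^ma_nU^n\Big|\le\delta\,\frac{(|U|/r)^{m+1}}{1-|U|/r}.$$
\item If $\eps_-<\mu\le\eps_+$, assume also that $L\ge M_0\beta$. Then
$$(1-\delta)R_*\le R(\beta,L)\le(1+\delta)R_*.$$
In particular, when the four sites coincide the series diverges for $|U|>(1+\delta)R_*$.
\item If $\eps_-<\mu\le\eps_+$ and $L\ge M_0\beta$, then with $c$ depending only on $d,t,t',\mu$,
$$\pi-\beta^{-\kappa}\le\rho\beta R(\beta,L)\le\pi+c(\beta^{-\kappa}\log\beta+\beta/L).$$
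\end{enumerate}
Moreover, let $\eps_-<\mu<\eps_+$, $\beta\to\infty$ and $L/\beta\to\infty$. Then the zero set of $u\mapsto Z(u/\beta)$ converges to
$$\{u\in\C\mid\rho\im u\in\pi(2\Z+1)\},$$
in the sense that every finite limit point of zeros lies in this set and every point of this set is a limit of zeros.
\end{theorem}
\begin{proof}
On $|U|<r$ we have $Z\ne0$ and $|G-a_0|\le\delta$. Inside the band this is Proposition \ref{pro_strips} with $v=0$, once $\eta<\min\{\delta,\rho/\pi\}$. Outside the band it is Proposition \ref{pro_gapped}. Cauchy's estimate gives $|a_n|\le\delta r^{-n}$ for $n\ge1$, and (i) follows.

By Lemma \ref{lem_radius}, the upper bounds in (ii) and (iii) follow from Proposition \ref{pro_zero} with $u_0=i\pi/\rho$ and from Proposition \ref{pro_zero_gapped}. The lower bounds follow from (i) and Proposition \ref{pro_strips}. The two halves of the last statement are Propositions \ref{pro_strips} and \ref{pro_zero}.
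\end{proof}

\begin{remark}
For $t'=\mu=0$ we have $\rho=1/2$, so the radius is asymptotic to $2\pi/\beta$ in every dimension. For $d=2$ this replaces the lower bound of order $\beta^{-3}$ in \cite{K1}.
\end{remark}

\begin{remark}
The upper bound inside the band needs some relation between $L$ and $\beta$. Indeed, if $L$ is fixed and no $E_\bk$ vanishes on $\G^*$, the free ground state is isolated and $R(\beta,L)$ stays away from $0$ as $\beta\to\infty$. As in \cite{K1}, the theorem concerns finite lattices. The bounds on $a_n$ pass to any limit $L\to\infty$, but we do not claim the upper bound on the radius for the series formed from limiting coefficients. At the excluded value $\mu=\eps_-$, Proposition \ref{pro_strips} still gives $\beta R(\beta,L)\ge\min\{\beta,L\}^\kappa$ for large $\beta,L$. We leave the exact asymptotics at this point open.
\end{remark}

\appendix
\section{The stability inequality}\label{app}
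A lattice stability estimate for equal mass fermions has been derived from Lieb's spin reflection positivity \cite{Li} in \cite{St}. We make no claim of novelty for the following form of such an estimate, and prove it to keep the paper self-contained.

\begin{lemma}\label{lem_stability}
If $\mu<\eps_-$, then $V\le g_LH_0$ with $g_L:=L^{-d}\sum_{\bk\in\G^*}(2E_\bk)^{-1}$.
\end{lemma}
\begin{proof}
Let $E$ be the one-particle Hamiltonian on $\ell^2(\G)$ and $K$ its second quantization on the spinless Fock space $\mathcal F$. In the occupation number basis $K$ and the site occupation numbers $n_\bx$ are real symmetric. Identify the full Fock space $\mathcal F\otimes\mathcal F$ with the matrices on $\mathcal F$. The self-adjoint operator $\mathcal A:=g_LH_0-V$ then acts by
$$\mathcal AX=g_L(KX+XK)-\sum_\bx n_\bx Xn_\bx.$$
By the Trotter formula $e^{-s\mathcal A}$ preserves positive semidefinite matrices for $s\ge0$.

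Let $p:=(2E)^{-1}$, whose diagonal entries equal $g_L$. Let $P>0$ act as $p^{\otimes n}$ on the $n$-particle subspace of $\mathcal F$. With $a(\cdot)$ the annihilation operator,
$$B_\bx:=P^{1/2}n_\bx P^{-1/2}=a^*(p^{1/2}1_\bx)\,a(p^{-1/2}1_\bx).$$
Since $\|a^*(p^{1/2}1_\bx)\|^2=g_L$,
$$\sum_\bx B_\bx^*B_\bx\le g_L\sum_\bx a^*(p^{-1/2}1_\bx)\,a(p^{-1/2}1_\bx)=2g_LK.$$
As $P$ commutes with $K$, this says that $P^{-1/2}(\mathcal AP)P^{-1/2}\ge0$. Therefore $\frac d{ds}e^{-s\mathcal A}P\le0$, and $0\le e^{-s\mathcal A}X\le P$ whenever $0\le X\le P$. Such $X$ span all matrices. Hence $e^{-s\mathcal A}$ is bounded as $s\to\infty$, and $\mathcal A$ has no negative eigenvalue.
\end{proof}

\end{document}
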